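\documentclass[10pt,a4paper]{article}

\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\dW}{\mathsf{d_W}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\loc}{\mathsf{loc}}
\newcommand{\Pinf}{\mathcal{P}_\infty(\M,\dist,\m)}
\newcommand{\Ptwo}{\mathcal{P}_2(\M,\dist)}
\newcommand{\law}{\operatorname{law}}

\begin{document}

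\title{A Short Proof of the Local-to-Global Property of the Reduced
Curvature-Dimension Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bacher and Sturm proved that the reduced curvature-dimension condition
$\CD^*(K,N)$ has the {\em local-to-global property} on non-branching metric
measure spaces, and deduced that it is equivalent to the local version of
$\CD(K,N)$. We give a short proof under the same hypotheses. Any given geodesic
of absolutely continuous measures is shown to satisfy the required inequality,
by means of the equality case of Minkowski's inequality and Ptolemy's identity
for the sine function. The proof needs no compactness of the space, no
approximation of measures and no semicontinuity of the entropy.
\end{abstract}

\section{Introduction}

The {\em curvature-dimension condition} $\CD(K,N)$ of Sturm \cite{sa,sb} and
Lott \& Villani \cite{lv} expresses, through optimal transport, that a metric
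measure space $(\M,\dist,\m)$ has Ricci curvature at least $K$ and dimension at
most $N$. It is a distorted convexity inequality for the R\'enyi entropy
$$\mathsf{S}_N(\nu|\m):=-\int_\M\rho^{-1/N}\,d\nu,\qquad \nu=\rho\m,$$
along geodesics in $\Pinf$, the space of absolutely continuous probability
measures with bounded support, endowed with the $\mathsf{L}_2$-Wasserstein
distance $\dW$. To describe the distortion, let $\s_\kappa(r)$ stand for
$\sin(\sqrt\kappa r)/\sqrt\kappa$, for $r$, or for
$\sinh(\sqrt{-\kappa}r)/\sqrt{-\kappa}$, according as $\kappa$ is positive,
zero or negative. For $t\in[0,1]$, $\theta\ge0$ and $N>0$ put
$$\sigma^{(t)}_{K,N}(\theta):=
\begin{cases}
\s_\kappa(t)/\s_\kappa(1)&\text{if $\kappa:=K\theta^2/N<\pi^2$,}\\
\infty&\text{otherwise.}
\end{cases}$$
The condition $\CD(K,N)$, $N>1$, uses the coefficients
$\tau^{(t)}_{K,N}(\theta):=t^{1/N}\sigma^{(t)}_{K,N-1}(\theta)^{1-1/N}$.
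The {\em reduced} condition $\CD^*(K,N)$ of Bacher \& Sturm \cite{bs} uses
$\sigma^{(t)}_{K,N}(\theta)$ instead.

The main theorem of \cite{bs}, Theorem 5.1 there, concerns non-branching spaces
for which $\Pinf$ is geodesic. It states that
\begin{equation}\label{main}
\CD^*_\loc(K,N)\Leftrightarrow\CD^*(K,N),
\end{equation}
and it leads to the equivalences
\begin{equation}\label{chain}
\CD_\loc(K-,N)\Leftrightarrow\CD^*_\loc(K-,N)\Leftrightarrow\CD^*(K,N),
\end{equation}
where $K-$ means ``for every $K'<K$''. The following arguments of this kind are
available.
\begin{itemize}
\item[$\rightarrow$] In \cite{bs}, properness of $\mathsf{supp}(\m)$ is first
derived from a Bishop-Gromov inequality. The condition is reduced to a midpoint
inequality by partitions, weak limits and a dyadic construction. That inequality
is proved at a small scale, and each doubling of the scale takes an infinite
sequence of modifications of the geodesic and another weak limit. For
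(\ref{chain}) the stability theorem is used as well.
\item[$\rightarrow$] The earlier results of Sturm \cite{sa} and Villani
\cite[Chapter 30]{vib} cover $N=\infty$ and $K=0$, on locally compact spaces.
\item[$\rightarrow$] Erbar, Kuwada \& Sturm \cite[Theorem 3.14]{eks} globalize
the {\em strong entropic} condition, which by definition holds along every
geodesic. They prove properness, treat compactly supported geodesics first, and
use a comparison lemma for semicontinuous functions on an interval
\cite[Lemma 2.8]{eks}. To reach (\ref{main}) in this way one also needs their
equivalence of the entropic and the reduced condition
\cite[Theorem 3.12, Corollary 3.13]{eks}, in local and in global form.
\item[$\rightarrow$] Cavalletti \& Milman \cite{cm}, and Li \cite{li} for
infinite volume, prove the deeper fact that $\CD(K,N)$ itself globalizes on
essentially non-branching spaces. This needs needle decompositions and a long
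analysis of Kantorovich potentials.
\end{itemize}
Some restriction on branching is necessary, by an example of Rajala \cite{rb}.

\bigskip

The aim of this note is a direct proof of (\ref{main}) and (\ref{chain}). We
take any geodesic $(\rho_t\m)$ in $\Pinf$, represent it by a random geodesic
$\gamma$ in $\M$, and never modify it.
\begin{itemize}
\item[$\vartriangleright$] On a proper subinterval of $[0,1]$, the transport
given by $\gamma$ is the only optimal one, also after conditioning on an event
(Lemma \ref{rigid}).
\item[$\vartriangleright$] Hence the local condition is a statement about
$\gamma$. Conditioning on the event that it fails pointwise gives a three-point
inequality for $\rho_t(\gamma_t)^{-1/N}$ at nearby times (Claim \ref{local}).
\item[$\vartriangleright$] Such inequalities survive the deletion of a point
from a partition of $[0,1]$ (Lemma \ref{delete}). Finitely many deletions leave
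the times $0,t,1$.
\end{itemize}
All signs of $K$ and all times $t$ are treated together. We use no volume
estimate, no weak limit, no partition of $\M$, no existence theorem for optimal
maps and no regularity of $\rho_t(\gamma_t)$ in $t$. The only outside results
are the general facts (T1)--(T3) below, none of which involves $\m$ or curvature.

The ingredients have precedents, and our contribution is the way they are
combined. Lemma \ref{rigid} is a version, without local compactness, of
\cite[Theorem 7.30]{vib}, which Villani uses for globalization when $K=0$.
Pointwise forms of curvature-dimension conditions, obtained by conditioning,
occur in \cite[Proposition 4.2]{sb}, \cite[Proposition 2.8]{bs} and
\cite[Proposition 9.1]{cm}. Globalizing in the time variable along a fixed
geodesic is the strategy of \cite{eks}, the closest earlier work.
Lemma \ref{delete} is a discrete Sturm-Liouville comparison; the identity behind
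it is used in \cite[Proposition 2.10]{bs} for midpoints and in
\cite[Section 3.1]{ra}.

\section{The Condition $\CD^*(K,N)$ on Non-Branching Spaces}

A {\em metric measure space} $(\M,\dist,\m)$ is a complete separable metric
space with a locally finite Borel measure. Geodesics are minimizing and have
constant speed. Those defined on $[0,1]$ form the Polish space
$\mathcal{G}(\M)$. The space is {\em non-branching} if it is geodesic and if
$x_1=x_2$ whenever the pairs $x_0,x_1$ and $x_0,x_2$ have a common midpoint.
In that case:
\begin{itemize}
\item[(NB)] Two geodesics on the same interval that agree on a subinterval of
positive length are equal.
\end{itemize}
Indeed, if $\gamma=\eta$ on $[t-h,t]$ and $0<r\le h$, then $\gamma_t$ is a
midpoint of $\gamma_{t-r},\gamma_{t+r}$ and of $\gamma_{t-r},\eta_{t+r}$. So the
agreement extends by $h$ to the right, as far as the curves are defined, and in
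the same way to the left.

\begin{definition}[\cite{bs}]\label{def}
Let $K\in\R$ and $N\ge1$.
\begin{itemize}
\item[(i)] $\CD^*(K,N)$ holds if any $\nu_0=\rho_0\m$ and $\nu_1=\rho_1\m$ in
$\Pinf$ admit an optimal coupling $\q$ and a connecting geodesic
$\Gamma:[0,1]\to\Pinf$ with
\begin{multline}\label{cd}
-\mathsf{S}_{N'}(\Gamma(t)|\m)\ge\int_{\M\times\M}
\Big[\sigma^{(1-t)}_{K,N'}(\dist(x_0,x_1))\rho_0(x_0)^{-1/N'}\\
+\sigma^{(t)}_{K,N'}(\dist(x_0,x_1))\rho_1(x_1)^{-1/N'}\Big]\,d\q(x_0,x_1)
\end{multline}
for all $t\in[0,1]$ and $N'\ge N$.
\item[(ii)] $\CD^*_\loc(K,N)$ holds if every $x\in\M$ has a neighborhood $M(x)$
such that (i) is true for all $\nu_0,\nu_1$ supported in $M(x)$.
\item[(iii)] For $N>1$, the conditions $\CD(K,N)$ and $\CD_\loc(K,N)$ are
defined in the same way with $\tau$ in place of $\sigma$.
\end{itemize}
\end{definition}

No relation between $\q$ and $\Gamma$ is assumed, and in (ii) the geodesic may
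leave $M(x)$.

\bigskip

We begin with the property of the coefficients that makes globalization
possible. Fix $K$, $N$, $\theta$ and numbers $u_r\in(0,\infty)$ indexed by a
subset of $[0,1]$. Call a triple $a<b<c$ of indices {\em good} if
\begin{equation}\label{good}
u_b\ge\sigma^{(1-\lambda)}_{K,N}\big((c-a)\theta\big)\,u_a
+\sigma^{(\lambda)}_{K,N}\big((c-a)\theta\big)\,u_c,
\qquad\lambda:=\frac{b-a}{c-a}.
\end{equation}

\begin{lemma}[Deletion]\label{delete}
Let $0=t_0<\dots<t_n=1$. If $(t_{i-1},t_i,t_{i+1})$ is good for all $0<i<n$,
then $(0,t_k,1)$ is good for all $0<k<n$.
\end{lemma}

\begin{proof}
Put $\kappa:=K\theta^2/N$ and $\s:=\s_\kappa$. The triple $(a,b,c)$ is good
exactly when
$$\kappa(c-a)^2<\pi^2\qquad\text{and}\qquad
\s(c-a)u_b\ge\s(c-b)u_a+\s(b-a)u_c.$$
Suppose that $(a,b,c)$ and $(b,c,d)$ are good. Add their inequalities with the
positive weights $\s(d-b)$ and $\s(b-a)$, respectively, so that $u_c$ cancels.
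The addition theorems give Ptolemy's identity
$$\s(c-a)\s(d-b)-\s(b-a)\s(d-c)=\s(c-b)\s(d-a).$$
After division by $\s(c-b)>0$ we are therefore left with
$$\s(d-a)u_b\ge\s(d-b)u_a+\s(b-a)u_d.$$
In particular $\s(d-a)>0$. Since $\kappa(d-a)^2<4\pi^2$, this forces
$\kappa(d-a)^2<\pi^2$. Thus $(a,b,d)$ is good, and by symmetry so is $(a,c,d)$.
Consequently the hypothesis of the lemma persists when an interior point of the
partition is deleted. Delete all interior points except $t_k$.
\end{proof}

The next lemma is needed only for (\ref{chain}).

\begin{lemma}[Comparison of coefficients]\label{coeff}
\begin{itemize}
\item[(i)] For $t\in(0,1)$, the map
$K\mapsto\sigma^{(t)}_{K,N}(\theta)\in(0,\infty]$ is continuous and
non-decreasing.
\item[(ii)] Given $N>1$ and $K'<K''$, there is $\theta^*>0$ such that
$$\sigma^{(t)}_{K',N'}(\theta)\le\tau^{(t)}_{K',N'}(\theta)
\le\sigma^{(t)}_{K'',N'}(\theta)
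\qquad\text{for all $\theta\le\theta^*$, $t\in[0,1]$, $N'\ge N$.}$$
\end{itemize}
\end{lemma}

\begin{proof}
For $t>0$ and $K\theta^2<n\pi^2$, Euler's product for the sine yields
$$n\log\frac{\sigma^{(t)}_{K,n}(\theta)}{t}
=\int_{t^2\theta^2}^{\theta^2}h_{K,n}(x)\,dx,\qquad
h_{K,n}(x):=\sum_{j=1}^\infty\frac{K}{j^2\pi^2-Kx/n}.$$
Each summand is increasing in $K$ and non-increasing in $n$. This gives the
monotonicity in (i), and continuity is clear from the definition. Next,
$N'\log(\tau^{(t)}_{K,N'}(\theta)/t)$ is the integral of $h_{K,N'-1}$ over the
same interval. As $x\to0$ we have $h_{K,n}(x)=h_{K,1}(x/n)\to K/6$, uniformly in
$n\ge N-1$. Hence $h_{K',N'}\le h_{K',N'-1}\le h_{K'',N'}$ on an interval
$[0,(\theta^*)^2]$ independent of $N'$. This proves (ii) for $t>0$, and for
$t=0$ all three coefficients vanish.
\end{proof}

We turn to optimal transport. Let $\Ptwo$ be the Wasserstein space of all
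probability measures with finite second moment, and let $\|\cdot\|$ be the
$\mathsf{L}_2$-norm of random variables. An {\em optimal random geodesic} is a
random element $\gamma$ of $\mathcal{G}(\M)$ whose laws $\nu_t:=\law(\gamma_t)$
lie in $\Ptwo$ and for which $\law(\gamma_0,\gamma_1)$ is an optimal coupling.
We write $\theta:=\dist(\gamma_0,\gamma_1)$ for its random length and
$L:=\|\theta\|=\dW(\nu_0,\nu_1)$. By the triangle inequality,
$$\dW(\nu_s,\nu_t)=\|\dist(\gamma_s,\gamma_t)\|=|t-s|L.$$
The following facts hold in every complete separable geodesic space.
\begin{itemize}
\item[(T1)] Any two measures in $\Ptwo$ have an optimal coupling, and a
normalized non-zero measure dominated by a multiple of an optimal coupling is
optimal for its own marginals \cite[Theorems 4.1 and 4.6]{vib}. So an optimal
random geodesic stays optimal when conditioned on an event of positive
probability.
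\item[(T2)] Regular conditional distributions exist. In particular, if $\q$ is a
coupling with second marginal $\law(X)$, then on an enlarged probability space
there is a random point $Z$ with $\law(Z,X)=\q$ (gluing, \cite[Chapter 1]{vib}).
\item[(T3)] Every geodesic in $\Ptwo$ is the curve of laws of an optimal random
geodesic (\cite{lis}, \cite[Theorem 2.10]{ag}).
\end{itemize}

Non-branching enters our argument only through the next lemma.

\begin{lemma}[Rigidity]\label{rigid}
Let $\gamma$ be an optimal random geodesic in a non-branching space. Let
$0\le a<b<c\le1$ with $c-a<1$, and put $\lambda:=(b-a)/(c-a)$.
\begin{itemize}
\item[(i)] The only optimal coupling of $\nu_a$ and $\nu_c$ is
$\law(\gamma_a,\gamma_c)$.
\item[(ii)] Every geodesic $\Gamma:[0,1]\to\Ptwo$ from $\nu_a$ to $\nu_c$
satisfies $\Gamma(\lambda)=\nu_b$.
\item[(iii)] For each Borel set $A\subseteq\mathcal{G}(\M)$ there is a Borel set
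$B\subseteq\M$ such that the events $\{\gamma\in A\}$ and $\{\gamma_b\in B\}$
differ by a null set.
\end{itemize}
\end{lemma}

\begin{proof}
All three parts follow from one observation: for $0\le s<t<1$ and any random
point $Z$,
\begin{equation}\label{key}
\dW(\nu_0,\law Z)\le sL\quad\text{and}\quad\|\dist(Z,\gamma_t)\|\le(t-s)L
\qquad\Longrightarrow\qquad Z=\gamma_s\ \text{ a.s.}
\end{equation}
To see this, note that the two assumptions give
$$(1-s)L\le\dW(\law Z,\nu_1)\le\|\dist(Z,\gamma_1)\|
\le\|\dist(Z,\gamma_t)+(1-t)\theta\|\le(t-s)L+(1-t)L.$$
So equality holds throughout. The equality case of Minkowski's inequality shows
that $\dist(Z,\gamma_t)=(t-s)\theta$ a.s.\ (if $L=0$, both sides vanish), and
then $\dist(Z,\gamma_1)=(1-s)\theta$ a.s. For such an outcome, a geodesic from
$Z$ to $\gamma_t$ parametrized on $[s,t]$, followed by $\gamma|_{[t,1]}$, is a
geodesic on $[s,1]$. By (NB) it equals $\gamma|_{[s,1]}$, which proves
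(\ref{key}).

Reversing time if necessary, we may assume $c<1$.
\begin{itemize}
\item[(i)] Given an optimal coupling $\q$, choose $Z$ with
$\law(Z,\gamma_c)=\q$. Then (\ref{key}) with $(s,t)=(a,c)$ gives $Z=\gamma_a$.
\item[(ii)] Choose $Z$ with law $\Gamma(\lambda)$, optimally coupled with
$\gamma_c$. Then $\|\dist(Z,\gamma_c)\|=(c-b)L$ and
$\dW(\nu_0,\Gamma(\lambda))\le aL+(b-a)L$. So (\ref{key}) with $(s,t)=(b,c)$
gives $Z=\gamma_b$.
\item[(iii)] Let $\gamma'$ be a conditionally independent copy of $\gamma$ given
$\gamma_b$, so that $\gamma'_b=\gamma_b$. Apply (\ref{key}) with $t=b$ and
$Z=\gamma'_s$ for all rational $s<b$. Almost surely $\gamma'=\gamma$ on $[0,b]$,
hence on $[0,1]$ by (NB). The function
$p(x):=\Prob(\gamma\in A\,|\,\gamma_b=x)$ thus satisfies
$$\int p(1-p)\,d\nu_b=\Prob(\gamma\in A,\ \gamma'\notin A)=0,$$
and we can take $B:=\{p=1\}$.\qedhere
\end{itemize}
\end{proof}

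\section{From Local to Global}

\begin{theorem}[$\CD^*_\loc(K,N)\Leftrightarrow\CD^*(K,N)$]\label{glob}
Let $K\in\R$ and $N\ge1$. Suppose that $(\M,\dist,\m)$ is non-branching and that
$\Pinf$ is geodesic. Then $\CD^*_\loc(K,N)$ and $\CD^*(K,N)$ are equivalent.

More precisely, assume $\CD^*_\loc(K,N)$ and let $\gamma$ be any optimal random
geodesic whose laws $\nu_t=\rho_t\m$ belong to $\Pinf$. Then for every
$t\in(0,1)$ and $N'\ge N$, almost surely
\begin{equation}\label{point}
\rho_t(\gamma_t)^{-1/N'}\ge
\sigma^{(1-t)}_{K,N'}(\theta)\,\rho_0(\gamma_0)^{-1/N'}
+\sigma^{(t)}_{K,N'}(\theta)\,\rho_1(\gamma_1)^{-1/N'}.
\end{equation}
\end{theorem}

\begin{proof}
The global condition obviously implies the local one. Assume the local one, and
fix $\gamma$, $t$ and $N'$. Let $T$ consist of $t$ and the rationals in $[0,1]$.
Almost surely,
$$u_r:=\rho_r(\gamma_r)^{-1/N'}\in(0,\infty)\qquad\text{for all $r\in T$.}$$
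We use the word ``good'' as in (\ref{good}), for these numbers and the
parameters $K,N',\theta$. By separability there are countably many closed balls
$U_j$ whose interiors cover $\M$, each contained in one of the neighborhoods
$M(x)$.

\begin{claim}\label{local}
Almost surely, every triple $a<b<c$ in $T$ with $c-a<1$ and with
$\gamma_a,\gamma_c$ in a common ball $U_j$ is good.
\end{claim}

Suppose not. By countability there are a triple $a<b<c$ with $c-a<1$, an index
$j$ and an integer $n$ such that the event
$$A:=\{\gamma_a,\gamma_c\in U_j,\ \ u_b\le n,\ \ (a,b,c)\text{ is not good}\}$$
has probability $\alpha>0$. Conditioned on $A$, the random geodesic $\gamma$ is
still optimal, and its laws $\hat\nu_r=\hat\rho_r\m$ satisfy
$\alpha\hat\rho_r\le\rho_r$. By Lemma \ref{rigid}(iii), $A$ agrees up to a null
set with an event $\{\gamma_b\in B\}$, so that $\alpha\hat\rho_b=1_B\rho_b$.
Hence, almost surely on $A$,
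\begin{equation}\label{dens}
\big(\alpha\hat\rho_b(\gamma_b)\big)^{-1/N'}=u_b,\qquad
\big(\alpha\hat\rho_r(\gamma_r)\big)^{-1/N'}\ge u_r\quad\text{for $r=a,c$.}
\end{equation}
Both $\hat\nu_a$ and $\hat\nu_c$ are supported in $U_j$, so the local condition
provides $\q$ and $\Gamma$ satisfying (\ref{cd}) for this pair. Apply
Lemma \ref{rigid}(i) and (ii) to the conditioned random geodesic: $\q$ is the
law of $(\gamma_a,\gamma_c)$ given $A$, and $\Gamma(\lambda)=\hat\nu_b$ for
$\lambda=(b-a)/(c-a)$. Multiply (\ref{cd}) at time $\lambda$ by
$\alpha^{-1/N'}$ and insert (\ref{dens}). The result is
$$n\ge\E[u_b\,|\,A]\ge
\E\Big[\sigma^{(1-\lambda)}_{K,N'}\big((c-a)\theta\big)u_a
+\sigma^{(\lambda)}_{K,N'}\big((c-a)\theta\big)u_c\,\Big|\,A\Big].$$
But on $A$ the last integrand is strictly larger than $u_b$. This contradiction
proves the claim.

\medskip

Now fix an outcome outside the exceptional null set. The open cover of $[0,1]$
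by the sets $\{r:\gamma_r\in\operatorname{int}U_j\}$ has a Lebesgue number
$\delta\in(0,1)$. Take a partition of $[0,1]$ by points of $T$, one of which is
$t$, with mesh less than $\delta/2$. Its consecutive triples are good by the
claim. By Lemma \ref{delete} the triple $(0,t,1)$ is good, and this is
(\ref{point}).

Finally, let $\nu_0,\nu_1\in\Pinf$. Join them by a geodesic $\Gamma$ in $\Pinf$,
represent it by $\gamma$ according to (T3), and put
$\q:=\law(\gamma_0,\gamma_1)$. For $t\in(0,1)$, taking expectations in
(\ref{point}) gives (\ref{cd}). Moreover, (\ref{point}) forces
$K\theta^2<N'\pi^2$ almost surely, so (\ref{cd}) is an equality for $t=0,1$.
Since $\q$ and $\Gamma$ do not depend on $t$ or $N'$, the condition $\CD^*(K,N)$
holds.
\end{proof}

\begin{corollary}[$\CD^*_\loc(K-,N)\Leftrightarrow\CD^*(K,N)$]\label{minus}
Under the hypotheses of Theorem \ref{glob}, $\CD^*(K,N)$ holds if and only if
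$\CD^*_\loc(K',N)$ holds for every $K'<K$.
\end{corollary}

\begin{proof}
``Only if'' is the monotonicity of the coefficients in $K$. Conversely,
Theorem \ref{glob} gives (\ref{point}) with any $K'<K$ in place of $K$, for one
and the same $\gamma$. Let $K'\nearrow K$ along a sequence. By
Lemma \ref{coeff}(i) we obtain (\ref{point}) for $K$, and the last paragraph of
the preceding proof applies.
\end{proof}

\begin{proposition}[$\CD^*_\loc(K-,N)\Leftrightarrow\CD_\loc(K-,N)$]
\label{forall}
Let $K\in\R$ and $N>1$. On any metric measure space, $\CD^*_\loc(K',N)$ holds
for every $K'<K$ if and only if $\CD_\loc(K',N)$ holds for every $K'<K$.
\end{proposition}

\begin{proof}
Let $K'<K''<K$, and shrink the neighborhoods $M(x)$ to diameter at most the
number $\theta^*$ of Lemma \ref{coeff}(ii). That lemma then gives
$\CD^*_\loc(K'',N)\Rightarrow\CD_\loc(K',N)\Rightarrow\CD^*_\loc(K',N)$.
\end{proof}

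Corollary \ref{minus} and Proposition \ref{forall} together are (\ref{chain}).

\begin{remark}
The hypothesis that $\Pinf$ be geodesic is that of \cite[Theorem 5.1]{bs}, and
it is itself a consequence of $\CD^*(K,N)$. It is not repeated in
\cite[Corollary 5.4]{bs}, but it is used there and cannot simply be omitted. For
example, the real line with Lebesgue measure restricted to $[0,1]\cup[2,3]$ is
non-branching and satisfies $\CD^*_\loc(0,N)$, while the only midpoint of the
uniform distributions on the two intervals is concentrated on $[1,2]$.
\end{remark}

\begin{remark}
The coefficients $\tau^{(t)}_{K,N}$ do not obey Ptolemy's identity in general.
The present argument therefore does not give the globalization theorem of
\cite{cm} for $\CD(K,N)$.
\end{remark}

\end{document}
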